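\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{On Hoffman's identity and the cotangent addition formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Hoffman's identity
\[
\zeta(3,\{2\}^{n},1,2)=\zeta(\{2\}^{n+3})+2\zeta(3,3,\{2\}^{n})
\]
and of its three-parameter extension due to Hirose and Sato. Once its terms are written as integrals over a triangle, the identity becomes the addition formula for the cotangent.
\end{abstract}
\maketitle

\section{Introduction}

For positive integers $k_{1},\ldots,k_{d}$ with $k_{d}\geq2$, the multiple zeta value (MZV) of index $(k_{1},\ldots,k_{d})$ is
\[
\zeta(k_{1},\ldots,k_{d})=\sum_{0<n_{1}<\cdots<n_{d}}\frac{1}{n_{1}^{k_{1}}\cdots n_{d}^{k_{d}}}.
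\]
We write $\{2\}^{n}$ for a string of $n$ twos. The identity
\[
\zeta(3,\{2\}^{n},1,2)=\zeta(\{2\}^{n+3})+2\zeta(3,3,\{2\}^{n})\qquad(n\in\mathbb{Z}_{\geq0})
\]
was conjectured by Hoffman in 2000 (see \cite{HS} for its history). Charlton \cite{Ch} established it by motivic methods, up to an undetermined rational coefficient of $\zeta(\{2\}^{n+3})$. Hirose and Sato \cite{HS} then obtained it as the case $m=s=1$ of the following theorem, of which we give a new proof.

\begin{thm}[Hirose--Sato]\label{thm:main}
For $m,s\in\mathbb{Z}_{\geq1}$ and $n\in\mathbb{Z}_{\geq0}$,
\begin{align*}
\zeta(\{2\}^{m-1},3,\{2\}^{n},1,\{2\}^{s})=\zeta(\{2\}^{n+m+s+1}) & +\zeta(\{2\}^{s-1},3,\{2\}^{m-1},3,\{2\}^{n})\\
 & +\zeta(\{2\}^{m-1},3,\{2\}^{s-1},3,\{2\}^{n}).
\end{align*}
\end{thm}

The proof in \cite{HS} combines the duality relation with a differential formula for iterated integrals on $\mathbb{P}^{1}\setminus\{0,1,\infty,z\}$. It treats four auxiliary families of such integrals by a simultaneous induction, based on eight derivative identities. Theorem~\ref{thm:main} is also contained in \cite[Proposition 14]{HSblock}, which is deduced from the block shuffle identity. Seki \cite{Se} reproved that proposition from the drop~1 relation of Hirose, Maesaka, Seki and Watanabe \cite{HMSW}.

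The proof below assumes no relation among MZVs and uses only elementary calculus. We show that the four terms of Theorem~\ref{thm:main} are the integrals, against one and the same measure, of the four terms of
\begin{equation}
\cot\frac{x}{2}\cot\frac{y}{2}=1+\cot\frac{y}{2}\cot\frac{x+y}{2}+\cot\frac{x}{2}\cot\frac{x+y}{2},\label{eq:cot}
\end{equation}
which is the addition formula for the cotangent with its denominator cleared.

The integral expression for MZVs that we use (Proposition~\ref{prop:integral}) is known. It is equivalent, by the substitution $t=e^{i\theta}$, to \cite[Theorem 5]{HSbeta}, which Hirose and Sato derive from their theory of iterated beta integrals. The case of $\zeta(\{2\}^{a},3,\{2\}^{b})$ is due to Lai, Lupu and Orr \cite{LLO}, who used Wallis-type integrals and the power series of powers of the arcsine. Our direct derivation is close to theirs, and to the treatment of inverse binomial sums by iterated integrals in Akhilesh \cite{Ak} and Xu and Zhao \cite{XZ}. What appears to be new is the reduction of Theorem~\ref{thm:main} to \eqref{eq:cot}. No result of these papers is assumed.

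Section~\ref{sec:integrals} derives the integral expression from a telescoping sum, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from it.

\section{Trigonometric iterated integrals on $(0,\pi)$}\label{sec:integrals}

For a nonnegative function $f$ on $(0,\pi)$, put
\[
(If)(\theta):=\int_{0}^{\theta}f(\varphi)\,d\varphi\qquad(0<\theta\leq\pi).
\]
Let $T(\theta):=\tan(\theta/2)$ and $C(\theta):=\cot(\theta/2)$. In a product of operators, a function stands for multiplication by that function. Every series and integral that we rearrange has nonnegative terms, so all interchanges are justified by Tonelli's theorem.

For $j\in\mathbb{Z}_{\geq0}$, define
\[
u_{j}(\theta):=c_{j}\sin^{2j}\frac{\theta}{2},\qquad\text{where}\quad c_{0}:=1,\quad c_{j}:=\frac{2j}{2j-1}\,c_{j-1}\quad(j\geq1).
\]
In particular, $u_{0}=1$.

\begin{lem}\label{lem:wallis}
We have
\begin{enumerate}
\item[(i)] $ICu_{j}=u_{j}/j$ on $(0,\pi)$ for $j\geq1$;
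\item[(ii)] $(Iu_{j})(\pi)=\pi$ for $j\geq0$;
\item[(iii)] $TIu_{j}=\sum_{l>j}u_{l}/l$ on $(0,\pi)$ for $j\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j\geq1$. Since $u_{j}'=jCu_{j}$ and $u_{j}(0)=0$, we get (i). The function $Cu_{j}=c_{j}\sin^{2j-1}(\theta/2)\cos(\theta/2)$ vanishes at $0$ and at $\pi$, and
\[
(Cu_{j})'=\frac{c_{j}}{2}\Bigl((2j-1)\sin^{2j-2}\frac{\theta}{2}-2j\sin^{2j}\frac{\theta}{2}\Bigr)=j(u_{j-1}-u_{j}).
\]
Integrating gives Wallis' reduction formula
\begin{equation}
Iu_{j-1}-Iu_{j}=Cu_{j}/j.\label{eq:wallis}
\end{equation}
At $\theta=\pi$ the right-hand side is zero, so $(Iu_{j})(\pi)=(Iu_{0})(\pi)=\pi$, which is (ii). For $\theta<\pi$, we have $0\leq(Iu_{l})(\theta)\leq\pi c_{l}\sin^{2l}(\theta/2)\to0$ as $l\to\infty$, because $c_{l}/c_{l-1}\to1$. Hence \eqref{eq:wallis} telescopes to $Iu_{j}=C\sum_{l>j}u_{l}/l$ for all $j\geq0$, which is (iii).
\end{proof}

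\begin{prop}\label{prop:integral}
Put $P_{k}:=(IC)^{k-1}TI$ for $k\geq1$. For positive integers $k_{1},\ldots,k_{d}$ with $k_{d}\geq2$,
\[
\pi\,\zeta(k_{1},\ldots,k_{d})=(IP_{k_{d}}\cdots P_{k_{1}}1)(\pi).
\]
\end{prop}

\begin{proof}
By (iii) and (i) of Lemma~\ref{lem:wallis}, $P_{k}u_{j}=\sum_{l>j}u_{l}/l^{k}$. Starting from $u_{0}=1$, we therefore obtain
\[
P_{k_{d}}\cdots P_{k_{1}}1=\sum_{0<n_{1}<\cdots<n_{d}}\frac{u_{n_{d}}}{n_{1}^{k_{1}}\cdots n_{d}^{k_{d}}}.
\]
Now integrate over $(0,\pi)$ and use (ii).
\end{proof}

\section{A proof of Hoffman's identity}\label{sec:proof}

Fix $m,s\geq1$ and $n\geq0$. Since $CT=1$, we have
\[
P_{1}=TI,\qquad P_{2}=I^{2},\qquad P_{3}=ICI^{2},
\]
and Proposition~\ref{prop:integral} gives
\begin{align*}
\pi\,\zeta(\{2\}^{m-1},3,\{2\}^{n},1,\{2\}^{s}) & =(I^{2s+1}\,T\,I^{2n+2}\,C\,I^{2m}1)(\pi),\\
\pi\,\zeta(\{2\}^{n+m+s+1}) & =(I^{2n+2}\,I^{2s+1}\,I^{2m}1)(\pi),\\
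\pi\,\zeta(\{2\}^{s-1},3,\{2\}^{m-1},3,\{2\}^{n}) & =(I^{2n+2}\,C\,I^{2m+1}\,C\,I^{2s}1)(\pi),\\
\pi\,\zeta(\{2\}^{m-1},3,\{2\}^{s-1},3,\{2\}^{n}) & =(I^{2n+2}\,C\,I^{2s+1}\,C\,I^{2m}1)(\pi).
\end{align*}
Let $\Delta$ be the triangle $\{(x,y,z)\in\mathbb{R}_{>0}^{3}\mid x+y+z=\pi\}$. Its measure $dx\,dy$ is invariant under permutations of $x,y,z$. Cauchy's formula for repeated integration, $(I^{b+1}f)(\theta)=\int_{0}^{\theta}\frac{(\theta-\varphi)^{b}}{b!}f(\varphi)\,d\varphi$, shows that
\begin{equation}
(I^{c+1}\,g\,I^{b+1}f\,I^{a}1)(\pi)=\int_{\Delta}f(x)\,g(x+y)\,\frac{x^{a}y^{b}z^{c}}{a!\,b!\,c!}\,dx\,dy\label{eq:cauchy}
\end{equation}
for $a,b,c\in\mathbb{Z}_{\geq0}$ and nonnegative continuous functions $f,g$ on $(0,\pi)$.

Apply \eqref{eq:cauchy} to the four expressions above. In the first, use $T(x+y)=T(\pi-z)=C(z)$ and then exchange $y$ and $z$. In the third, exchange $x$ and $y$. With the measure
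\[
d\mu:=\frac{1}{\pi}\,\frac{x^{2m}\,y^{2s}\,z^{2n+1}}{(2m)!\,(2s)!\,(2n+1)!}\,dx\,dy,
\]
the results are
\begin{align*}
\zeta(\{2\}^{m-1},3,\{2\}^{n},1,\{2\}^{s}) & =\int_{\Delta}C(x)\,C(y)\,d\mu,\\
\zeta(\{2\}^{n+m+s+1}) & =\int_{\Delta}1\,d\mu,\\
\zeta(\{2\}^{s-1},3,\{2\}^{m-1},3,\{2\}^{n}) & =\int_{\Delta}C(y)\,C(x+y)\,d\mu,\\
\zeta(\{2\}^{m-1},3,\{2\}^{s-1},3,\{2\}^{n}) & =\int_{\Delta}C(x)\,C(x+y)\,d\mu.
\end{align*}
By \eqref{eq:cot}, the first integrand is the sum of the other three. This proves Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{9}

\bibitem{Ak}
P.~Akhilesh, \emph{Multiple zeta values and multiple Ap\'ery-like sums}, J. Number Theory \textbf{226} (2021), 72--138.

\bibitem{Ch}
S.~Charlton, \emph{The alternating block decomposition of iterated integrals, and cyclic insertion on multiple zeta values}, arXiv:1703.03784.

\bibitem{HMSW}
M.~Hirose, T.~Maesaka, S.~Seki and T.~Watanabe, \emph{The $\mathbb{Z}$-module of multiple zeta values is generated by ones for indices without ones}, arXiv:2505.07221.

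\bibitem{HS}
M.~Hirose and N.~Sato, \emph{On Hoffman's conjectural identity}, arXiv:1704.06478.

\bibitem{HSblock}
M.~Hirose and N.~Sato, \emph{Block shuffle identities for multiple zeta values}, arXiv:2206.03458.

\bibitem{HSbeta}
M.~Hirose and N.~Sato, \emph{Iterated beta integrals}, arXiv:2603.25717.

\bibitem{LLO}
L.~Lai, C.~Lupu and D.~Orr, \emph{Elementary proofs of Zagier's formula for multiple zeta values and its odd variant}, arXiv:2201.09262.

\bibitem{Se}
S.~Seki, \emph{Diamond lift of Hirose--Sato's formula involving the Hoffman basis}, arXiv:2512.23668.

\bibitem{XZ}
C.~Xu and J.~Zhao, \emph{Ap\'ery-type series with summation indices of mixed parities and colored multiple zeta values, I}, preprint (2022).

\end{thebibliography}

\end{document}
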